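\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\red}{\widetilde}

\begin{document}

\title{Zeros on affinoid groups and the fundamental lemma of Colmez and
Fontaine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the strong form of the fundamental lemma of Colmez
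and Fontaine: an analytic morphism to $\mathbb{C}_p$ from an effective
Banach-Colmez space of dimension one and height $h$ either has an image of
dimension at most $h$ over $\Qp$, or is onto with a kernel of dimension $h$.
We approximate the morphism by a function on an affinoid group and count the
zeros of this function in two ways. The count expresses the dimension of the
kernel in terms of the $p$-torsion of the group, so this dimension is the
same for all surjective morphisms. Only textbook facts about Banach spaces
and affinoid algebras are used.
\end{abstract}

\section*{Introduction}

The analytic input in the proof by Colmez and Fontaine that weakly
admissible filtered $(\varphi,N)$-modules are admissible is their
``fundamental lemma''~\cite[2.1]{CF}. In the formulation of
Pl\^ut~\cite[Theorem~2.4.1]{Plut}, it concerns an analytic extension
\[ 0\to V\to E\xrightarrow{\ \pi\ }\mathbb{C}_p\to0,
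   \qquad \dim_{\Qp}V=h, \]
and an arbitrary analytic morphism $f\colon E\to\mathbb{C}_p$. Its strong
form says that either $\dim_{\Qp}f(E)\le h$, or $f$ is onto and
$\dim_{\Qp}\ker f=h$.

The assertion about the kernel is due to Colmez~\cite{Colmez}, who obtained
it from a study of additive analytic correspondences. Pl\^ut works with the
spectral groups of Fontaine~\cite[\S2]{Fontaine}. He classifies the
extensions $E$, identifies the connected ones with $\mathbb{C}_p$ or
$(B_{\mathrm{cris}}^+)^{\varphi^h=p}$, determines all morphisms from these
to $\mathbb{C}_p$, and solves the resulting equations with Newton polygons.
The lemma can also be read off from Le~Bras's description~\cite{LeBras} of
Banach-Colmez spaces by coherent sheaves on the Fargues-Fontaine curve. That
route relies on the classification of vector bundles on the curve, which is
proved with period maps in~\cite{FF} and with diamonds in~\cite[II.2]{FS}.

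\bigbreak

The proof given here classifies neither the spaces nor the morphisms, and it
uses no period ring, $p$-divisible group or perfectoid space. A lattice $G$
of $E$ is a projective limit of affinoid groups $G_n$, and $f$ is close to a
function $u$ on some $G_n$. Suppose that $f(G)$ is not relatively compact.
Then Rouch\'e's theorem applies to $u$, and has two consequences.
\begin{itemize}
\item For small $b$, the function $u-b$ has a zero. Hence $f$ is onto.
\item The function $x\mapsto u(a+px)$ has as many zeros as $u$ if the coset
$a+pG$ meets $\ker f$, and has none otherwise. Summing over the cosets gives
\[ p^{\dim\ker f}=\#G_n[p]\qquad\text{for all large }n. \]
\end{itemize}
The right-hand side does not involve $f$, and taking $f=\pi$ shows that it
is $p^h$.

The idea of approximating $f$ by functions of finite level goes back
to~\cite{CF,Colmez}, and prorigid lattices are taken from~\cite{Plut}. Our
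form of Rouch\'e's theorem is the classical stability of the index under
small perturbations (compare~\cite{Robba}). Reading a height from
$p$-torsion is familiar from $p$-divisible groups; their rigid analytic
version is related to Banach-Colmez spaces in~\cite{Fargues}. What we add is
the double count, which lets these ideas replace the structure theory.

One point about the statement needs care. We take $E$ to be \emph{prorigid}
in the sense of~\cite[\S1.2]{Plut}. The definition of effective
Banach-Colmez spaces in~\cite{Plut} leaves this word out, but the proof
there uses it, through global inversion and the connected-\'etale sequence.
The spaces to which that proof reduces in its first step are all prorigid
(Example~\ref{ex:Y}), and with no condition of this kind the statement is
false (Remark~\ref{rem:needed}).

\bigbreak

Section~1 contains Rouch\'e's theorem and the definitions. Section~2 proves
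the fundamental lemma, dealing first with the image of $f$ and then with its
kernel. No result of~\cite{Plut} is used.

\subsection*{Notations}

We write $C=\mathbb{C}_p$, and $k$ for its residue field. For $\delta>0$,
$D(\delta)$ is the additive group $\{b\in C:\abs b<\delta\}$. All groups are
commutative, and $X[p]$ is the $p$-torsion subgroup of $X$. As
in~\cite{Fontaine}, a \emph{lattice} in a $\Qp$-Banach space is a bounded
open subgroup; it is then a closed $\Zp$-submodule. Points of a variety over
$C$ or $k$ are rational points, and $\norm\cdot$ denotes the supremum norm
of a function.

\section{Prorigid Banach spaces}

\subsection{Affinoid varieties}

Let $X=\Sp A$ be an affinoid variety over $C$. We use the following standard
facts from~\cite{BGR}.
\begin{itemize}
\item[(A1)] The ring $A$ is noetherian and Jacobson, and its maximal ideals
have residue field $C$. If its Krull dimension is zero, then
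$\dim_CA<\infty$ (\S\S6.1.1--6.1.2).
\item[(A2)] For $u\in A$, the function $\abs u$ attains its maximum on $X$
(\S6.2.1). If $A$ is reduced, then it is complete for $\norm\cdot$
(\S6.2.4), and the affinoid subdomains of $X$ are reduced (\S7.3.2).
\item[(A3)] The ring $\{\norm u\le1\}/\{\norm u<1\}$ defines an affine
$k$-variety $\red X$, the \emph{reduction} of $X$. It is functorial in $X$
and has the same dimension as $X$, and a finite morphism has finite
reduction (\S\S6.3.4--6.3.5). The map $X\to\red X$ is surjective on points
(\S7.1.5).
\end{itemize}
The map $X\to\red X$ is also locally constant, because each fibre is defined
by finitely many strict inequalities.

For $u\in A$, let
\[ Z(u)=\dim_CA/uA=\sum_{x\in X}\dim_C\widehat{\mathcal O}_{X,x}/(u)
   \ \in\mathbb N\cup\{\infty\} \]
be the number of zeros of $u$, counted with multiplicity.

\begin{lem}[Rouch\'e]\label{lem:rouche}
Assume that $A$ is reduced. Let $u\in A$ and $\delta>0$ satisfy
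$\norm{uw}\ge\delta\norm w$ for all $w\in A$. Then $Z(u')=Z(u)$ for every
$u'\in A$ with $\norm{u'-u}<\delta$.
\end{lem}

\begin{proof}
By the ultrametric inequality, $u'$ satisfies the same hypothesis as $u$. By
symmetry we may therefore assume that $Z(u)$ is finite. The subspace $uA$ is
closed, by the lower bound, and has finite codimension. For any $t\in(0,1)$,
the finite-dimensional normed space $A/uA$ has a basis $(e_i)$ with
$\norm{\sum c_ie_i}\ge t\max\norm{c_ie_i}$ for all
$c_i\in C$~\cite[\S2.6]{BGR}. Lifting each $e_i$ to an element of norm at
most $t^{-1}\norm{e_i}$ gives a section of $A\to A/uA$, hence a projection
$P\colon A\to uA$, of operator norm at most $t^{-2}$. For $t$ close to $1$,
the operator
\[ w\longmapsto w+(u'-u)\,\frac{P(w)}u \]
is thus at distance less than $1$ from the identity. So it is an
automorphism of the vector space $A$, and it maps $uA$ onto $u'A$.
\end{proof}

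\subsection{Prorigid groups and Banach spaces}

An \emph{affinoid group} is a group object in reduced affinoid varieties
over $C$. A \emph{prorigid group} is a projective limit
$G=\varprojlim_{n\in\mathbb N}G_n$ of affinoid groups $G_n=\Sp A_n$ along
surjective morphisms, with the limit topology. Since $G\to G_n$ is onto, we
may view $A_n$, with its norm, as an algebra of functions on $G$. A function
on $G$ is \emph{analytic} if it is a uniform limit of elements of
$\bigcup_nA_n$.

The group $G$ acts on $G_n$ by translations, and hence acts on $\red G_n$.
Both actions are transitive on points, by~(A3). In particular, $G_n$ and
$\red G_n$ are equidimensional.

\begin{df}\label{df:BC}
A \emph{prorigid Banach space} is a $\Qp$-Banach space $E$ with a lattice
$G$ that is identified, as a topological group, with a prorigid group. An
\emph{analytic morphism} $E\to C^d$ is a continuous $\Qp$-linear map whose
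coordinates are analytic on $G$. A \emph{presentation} of $E$, of
\emph{dimension} $d$ and \emph{height} $h$, is an exact sequence of vector
spaces
\[ 0\to V\to E\xrightarrow{\ \pi\ }C^d\to0 \]
with $\pi$ analytic and $\dim_{\Qp}V=h<\infty$. If $E$ has a presentation,
it is an \emph{effective Banach-Colmez space}.
\end{df}

The map $\pi$ is not required to factor through any $G_n$. The example and
the remark below explain the scope of this definition; Section~2 does not
depend on them.

\begin{ex}\label{ex:Y}
Let $U\simeq(B_{\mathrm{cris}}^+)^{\varphi=p}$ be the group of sequences
$(y_n)_{n\ge0}$ in $1+D(1)$ with $y_{n+1}^p=y_n$, mapped to $C$ by
$\log y_0$. For $\lambda\in C^h$, let $E(\lambda)=U^h\times_{C^h}C$ be the
fibre product along $c\mapsto c\lambda$. These are the spaces
of~\cite[2.1]{CF}, and those to which~\cite[\S2.2]{Plut} reduces the
problem. After rescaling $c$ we may assume $\abs{\lambda_i}\le\abs p^2$.
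Then
\[ G_n=\{(c,z_1,\dots,z_h):\abs c\le1,\ z_i^{p^n}=\exp(\lambda_ic)\} \]
is an affinoid group, finite \'etale over the unit disc. The maps
$G_{n+1}\to G_n$ given by $z_i\mapsto z_i^p$ are onto, and their limit is a
lattice of $E(\lambda)$. So $E(\lambda)$ is prorigid.
\end{ex}

\begin{rem}\label{rem:needed}
The fundamental lemma fails for arbitrary spectral Banach spaces. Let
$(e_i)_{i\ge0}$ be a Banach basis of $C$ over $\Qp$, with coordinate forms
$\xi_i$. The space $M$ of all continuous $\Qp$-linear maps $C\to C$ is
identified with $\ell^\infty(C)$ by $m\mapsto(m(e_i))$. Let $A$ be the
closure of the $C$-algebra of functions generated by $M$, for uniform
convergence on bounded sets, and let $s\colon A\to C$ be a continuous
character. As $C$ is not spherically complete, the dual of $\ell^\infty(C)$
is $c_0(C)$~\cite[Chapter~4]{vR}. So $s(m)=\sum c_im(e_i)$, where
$c_i=s(\xi_i)\to0$. If $c_i$ were not in $\Qp$, then $\xi_i-c_i$ would be
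invertible in $A$, since continuous functions on a ball of $\Qp$ are uniform
limits of polynomials. Hence $c_i\in\Qp$, and $s$ is evaluation at
$\sum c_ie_i$. Thus the spectrum of $A$ is $C$ with its usual topology.
Since the generators of $A$ are $\Qp$-linear, this spectrum is an effective
spectral Banach space in the sense of~\cite[\S1.2]{Plut}. The identity map
presents it with dimension one and height $0$, and yet the morphism $\xi_0$
has image $\Qp$.
\end{rem}

\section{Effective Banach-Colmez spaces of dimension one}

In this section $E$ is a prorigid Banach space with lattice
$G=\varprojlim G_n$, where $G_n=\Sp A_n$, and $f\colon E\to C$ is an
analytic morphism. Norms are taken over $G$. For $u\in A_n$, the number
$Z(u)$ counts the zeros of $u$ on $G_n$.

We say that $f$ is \emph{$\delta$-large} if $f(G)$ has infinite image in
$C/D(\delta)$, and \emph{large} if this holds for some $\delta>0$. A
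surjective morphism is large, because $f(G)$ then contains a disc by the
open mapping theorem.

We first prove the converse, and find the image of the morphisms that are
not large. We then check that a presentation of dimension one forces
$\dim G_n\le1$, so that there are finitely many zeros to count. The count
itself ends the proof.

\subsection{The image of an analytic morphism}

\begin{lem}\label{lem:approx}
Assume that $f$ is $\delta$-large, and let $u\in A_n$ satisfy
$\norm{u-f}<\delta$. Then:
\begin{enumerate}
\item $\norm{uw}\ge\delta\norm w$ for all $w\in A_n$;
\item $Z(u')=Z(u)$ for all $u'\in A_n$ with $\norm{u'-f}<\delta$;
\item $u$ has a zero.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume $\norm w=1$, so that $w$ reduces to a nonzero function on
$\red G_n$. By transitivity, the translates of this function have no common
zero. As $\red G_n$ is noetherian, the same holds for finitely many of them.
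So there are $a_1,\dots,a_s\in G$ such that
\[ \max_i\abs{w(x+a_i)}=1\qquad\text{for all }x\in G. \]
Since $f$ is $\delta$-large, we can choose $x\in G$ with $f(x)$ outside the
$s$ discs $-f(a_i)+D(\delta)$. One of the points $y=x+a_i$ then satisfies
both $\abs{w(y)}=1$ and $\abs{u(y)}=\abs{f(y)}\ge\delta$.

(ii) This follows from (i) and Lemma~\ref{lem:rouche}.

(iii) As $f(0)=0$, we have $\abs{u(0)}<\delta$. Apply (ii) to $u'=u-u(0)$,
which vanishes at $0$.
\end{proof}

\begin{prop}\label{prop:onto}
If $f$ is $\delta$-large, then $D(\delta)\subset f(G)$. In particular, $f$
is surjective.
\end{prop}

\begin{proof}
Choose $n$ and $u\in A_n$ with $\norm{u-f}<\abs p\delta$, and let
$b\in D(\delta)$. By Lemma~\ref{lem:approx}(iii) applied to $u-b$, there is
$x_0\in G$ with $u(x_0)=b$. Hence $b=f(x_0)+pb_1$ with $b_1\in D(\delta)$.
Repeating this with $b_1$, and so on, we obtain $x_0,x_1,\ldots\in G$ with
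$b=f(\sum p^ix_i)$.
\end{proof}

\begin{prop}\label{prop:small}
Let $0\to V\to E\xrightarrow{\pi}C\to0$ be a presentation. If $f$ is not
large, then $f(E)=f(V)$.
\end{prop}

\begin{proof}
Fix $\delta$ such that $\pi$ is $\delta$-large. For
$\varepsilon\in\abs{C^\times}$, the open subgroup
$H=\{x\in G:\abs{f(x)}\le\varepsilon\}$ has finite index in $G$, because $f$
is not large. Choose $u\in A_n$ with $\norm{u-f}\le\varepsilon$. Then $H$ is
also defined by $\abs u\le\varepsilon$. So it is the projective limit of the
affinoid subgroups $\{\abs u\le\varepsilon\}\subset G_m$, for $m\ge n$,
along surjective maps.

Thus $H$ is another prorigid lattice of $E$ on which $\pi$ is analytic.
Since $H$ has finite index, $\pi$ is still $\delta$-large on $H$, and
Proposition~\ref{prop:onto} gives $D(\delta)\subset\pi(H)$. Every $x\in E$
with $\abs{\pi(x)}<\delta$ therefore lies in $V+H$, so that $f(x)$ is within
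$\varepsilon$ of $f(V)$. Now $\delta$ does not depend on $\varepsilon$, and
the finite-dimensional space $f(V)$ is closed. Hence $f(x)\in f(V)$ for all
such $x$, and they span $E$.
\end{proof}

\subsection{The dimension of the affinoid quotients}

\begin{lem}\label{lem:curve}
If $E$ has a presentation $0\to V\to E\xrightarrow{\pi}C\to0$, then
$d_n=\dim G_n$ is at most $1$ for every $n$.
\end{lem}

For the groups of Example~\ref{ex:Y} there is nothing to prove.

\begin{proof}
The reduction map $r\colon G\to\red G_n$ is locally constant, and
$T=V\cap G$ is compact. Hence $F=r(T+p^jG)$ is finite for some $j\ge0$. By
the open mapping theorem, $\pi(p^jG)$ contains a disc $D(\varepsilon)$. Any
$x\in G$ with $\abs{\pi(x)}<\varepsilon$ then lies in $T+p^jG$, so that
$r(x)\in F$.

Choose $m\ge n$ and $u\in A_m$ with $\norm{u-\pi}<\varepsilon$. Subtracting
$u(0)$, we may assume $u(0)=0$. By Krull's principal ideal theorem,
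$Y=\Sp(A_m/uA_m)$ has dimension at least $d_m-1$. Each point of $Y$ lifts to
some $x\in G$, and $\abs{\pi(x)}<\varepsilon$. By~(A3), the morphism
$\red Y\to\red G_m$ is finite, and its image lies in the fibres of
$\red G_m\to\red G_n$ above the finite set $F$. The fibres of this
surjection are permuted transitively by $G$, so they all have dimension
$d_m-d_n$. Therefore $d_m-1\le\dim\red Y\le d_m-d_n$.
\end{proof}

\subsection{Kernel and height}

Here is the fundamental lemma. It is~\cite[Theorem~2.4.1]{Plut}, where
``$f(E)$'' in the second case is a misprint for ``$\ker f$''.

\begin{thm}\label{thm:LF}
Let $0\to V\to E\xrightarrow{\pi}C\to0$ be a presentation, of height
$h\ge0$, of an effective Banach-Colmez space. Every analytic morphism
$f\colon E\to C$ satisfies one of the following:
\begin{enumerate}
\item $f(E)=f(V)$, so that $\dim_{\Qp}f(E)\le h$;
\item $f$ is surjective and $\dim_{\Qp}\ker f=h$.
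\end{enumerate}
\end{thm}

If $f$ is not large, then (i) holds by Proposition~\ref{prop:small}. If $f$
is large, then it is surjective by Proposition~\ref{prop:onto}, and the next
proposition, applied to both $f$ and $\pi$, gives
$\dim\ker f=\dim\ker\pi=h$. So only this proposition remains to be proved.

\begin{prop}\label{prop:count}
Assume that $E$ has a presentation of dimension one and that $f$ is large.
Then $\ker f$ is finite-dimensional over $\Qp$, and
\[ p^{\dim\ker f}=\#G_n[p]\qquad\text{for all large enough }n. \]
\end{prop}

\begin{proof}
Let $f$ be $\delta$-large, and put $K=G\cap\ker f$. For all large enough
$n$, there is $u\in A_n$ with $\norm{u-f}<\abs p\delta$, and the kernel of
$G\to G_n$ lies in the open subgroup $pG$, so that $G/pG=G_n/pG_n$. Fix such
$n$ and $u$. By Lemma~\ref{lem:approx}, $u$ has a zero and is not a zero
divisor. Since $\dim G_n\le1$ by Lemma~\ref{lem:curve}, it follows that
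\[ 0<Z(u)<\infty. \]

Let $S\subset G$ be a set of representatives for $G/pG$, chosen in $K$ for
each coset that meets $K$. For $a\in S$, define $u_a\in A_n$ by
$u_a(x)=u(a+px)$. We compute $\sum_{a\in S}Z(u_a)$ in two ways.

\emph{First count.} Multiplication by $p$ on $G_n$ acts on the cotangent
space at $0$ as the nonzero scalar $p$. So it induces a surjective
endomorphism, hence an automorphism, of the complete noetherian local ring
at $0$. By translation, each map $x\mapsto a+px$ induces isomorphisms on all
completed local rings. In particular $G_n[p]$ has dimension zero and is
finite, and the multiplicity of $u_a$ at $x$ is that of $u$ at $a+px$. Each
point of $G_n$ equals $a+px$ for exactly one $a\in S$ and exactly $\#G_n[p]$
points $x\in G_n$. Therefore
\[ \sum_{a\in S}Z(u_a)=\#G_n[p]\cdot Z(u). \]

\emph{Second count.} If $a\in K$, then $f(a+px)=pf(x)$, so
$\norm{p^{-1}u_a-f}<\delta$. Hence $Z(u_a)=Z(u)$ by
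Lemma~\ref{lem:approx}(ii). If $a\notin K$, then $u_a$ has no zero. Indeed,
$u_a(x)=0$ would give $\abs{f(a+px)}<\abs p\delta$, hence
$f(a+px)\in f(pG)$ by Proposition~\ref{prop:onto}, and the coset $a+pG$
would meet $K$. As $K\cap pG=pK$, the number of cosets that meet $K$ is
$\#(K/pK)$. Therefore
\[ \sum_{a\in S}Z(u_a)=\#(K/pK)\cdot Z(u). \]

Comparing the two counts gives $\#(K/pK)=\#G_n[p]<\infty$. The $\Zp$-module
$K$ is a lattice in the Banach space $\ker f$, so it is torsion-free and
$p$-adically separated and complete. It is thus free of rank
$\dim_{\mathbb F_p}K/pK$, and this rank is $\dim_{\Qp}\ker f$.
\end{proof}

\begin{cor}
If $E$ has a presentation of dimension one and height $h$, then all its
presentations have dimension one and height $h$. Moreover, $\#G_n[p]=p^h$
for all large enough $n$.
\end{cor}

\begin{proof}
Let $0\to V'\to E\to C^d\to0$ be a presentation. Since $E$ is
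infinite-dimensional over $\Qp$, we have $d\ge1$. The first coordinate
$E\to C$ is surjective, so its kernel has dimension $h$ by
Theorem~\ref{thm:LF}. This kernel is an extension of $C^{d-1}$ by $V'$,
whence $d=1$ and $\dim V'=h$. The last assertion is
Proposition~\ref{prop:count} for this coordinate.
\end{proof}

\end{document}
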